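\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{TheoremAlph}{Theorem}
\renewcommand{\theTheoremAlph}{\Alph{TheoremAlph}}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{star}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\chr}{char}
\def\m{\mathfrak{m}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\F{\mathcal{F}}
\def\bc{{\bf c}}
\def\x{{\bf x}}
\def\one{{\bf 1}}
\def\e{\varepsilon}
\def\tH{\widetilde{H}}

\begin{document}

\title{Bounded monomial ideals with linear powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

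\begin{abstract}
Let $S=K[x_1,\dots,x_n]$ and let $\bc=(c_1,\dots,c_n)$ with $c_1\ge\dots\ge c_n\ge1$. For every $\bc$ and $d$, we answer the following questions about the ideals generated by monomials of degree $d$ dividing $\x^\bc$.
\begin{enumerate}
\item[(i)] Does a linear resolution force linear powers?
\item[(ii)] Is having a linear resolution independent of $K$?
\item[(iii)] Is having linear powers independent of $K$?
\end{enumerate}
All three answers are positive if $d\le2$ or $d\ge|\bc|-2$. In every other degree, (i) holds exactly when $n\le3$ or $\bc=(c_1,1,1,1)$, (ii) holds exactly when $n\le5$, and (iii) holds exactly when $n\le6$. Ficarra and Moradi settled (i) and (ii) for squarefree ideals, while the answer to (iii) is new in that case too. We also disprove their conjecture on linear quotients: in each degree $d\ge4$ there is a squarefree monomial ideal which has linear powers over every field, although none of its powers has linear quotients.
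\end{abstract}

\maketitle

\section{Introduction}

Let $S=K[x_1,\dots,x_n]$ be a standard graded polynomial ring over a field $K$, with graded maximal ideal $\m$. Let $I\subset S$ be a monomial ideal whose minimal generating set $\G(I)$ consists of monomials of degree $d$. Then $I$ has a \emph{linear resolution} if $\reg I=d$, and \emph{linear powers} if $\reg I^k=dk$ for all $k\ge1$. It has \emph{linear quotients} if $\G(I)$ can be listed as $u_1,\dots,u_r$ so that each ideal $(u_1,\dots,u_{j-1}):u_j$ is generated by variables. The last property does not involve $K$, and it gives a linear resolution over every field. When we change the field, we always keep $\G(I)$ fixed.

By the work of Herzog, Hibi and Zheng \cite{HHZ,HHDepth}, the three properties coincide for $d=2$. Two cubic ideals in six variables show that they differ in general. Terai's example is the Stanley--Reisner ideal of the six-vertex projective plane, which has a linear resolution if and only if $\chr K\ne2$. Sturmfels' example \cite{St} has linear quotients, but its square has no linear resolution. Ficarra and Moradi \cite[Theorem E]{FM} determined all degrees in which squarefree ideals can behave in these ways.

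\begin{TheoremAlph}[Ficarra--Moradi]\label{ThmA}
For squarefree monomial ideals of $S$ generated in degree $d$, the following statements are equivalent.
\begin{enumerate}
\item[\textup{(a)}] Having a linear resolution is independent of $K$.
\item[\textup{(b)}] A linear resolution implies linear powers.
\item[\textup{(c)}] $d\in\{0,1,2,n-2,n-1,n\}$.
\end{enumerate}
In these degrees, all powers of an ideal with a linear resolution have linear quotients.
\end{TheoremAlph}

Polarization does not commute with taking powers, so Theorem \ref{ThmA} does not settle the case of arbitrary monomial ideals. To treat all cases at once, fix $\bc=(c_1,\dots,c_n)$ with $c_1\ge\dots\ge c_n\ge1$, and an integer $0\le d\le|\bc|=\sum c_i$. Call $I$ \emph{$\bc$-bounded} if each $u\in\G(I)$ divides $\x^\bc$, and put
\begin{align*}
\I_{\bc,d}(K)&=\{I\subset S:\ I\text{ is $\bc$-bounded and has a $d$-linear resolution}\},\\
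\I^*_{\bc,d}(K)&=\{I\in\I_{\bc,d}(K):\ I\text{ has linear powers}\}.
\end{align*}
The choice $\bc=\one=(1,\dots,1)$ gives the squarefree ideals, and $\bc=(d,\dots,d)$ imposes no restriction. We call $d$ \emph{extremal} if $d\le2$ or $d\ge|\bc|-2$.

\begin{Question}\label{Q1}
When is $\I_{\bc,d}(K)=\I^*_{\bc,d}(K)$, and when is $\I_{\bc,d}(K)$ independent of $K$?
\end{Question}

\begin{Question}\label{Q2}
When is $\I^*_{\bc,d}(K)$ independent of $K$?
\end{Question}

For $\bc=\one$, Question \ref{Q2} is raised in the introduction of \cite{FM}. The counterexamples given there do not answer it, because they have linear powers over no field. Some related results are known. Minh and Vu \cite{MV}, and Bolognini, Macchia, Strazzanti and Welker \cite{BMSW}, found monomial ideals whose asymptotic regularity depends on $K$. Their ideals are edge ideals or sums of ideals in disjoint sets of variables, and they do not have linear powers. Navarra, Qureshi and Terai \cite{NQT} showed that the linearity of a \emph{squarefree} power of an edge ideal can depend on $K$. In the positive direction, Kumar and Saha \cite{KS} classified the linear ideals whose generators involve two variables each.

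We first extend the positive part of Theorem \ref{ThmA}.

\begin{TheoremAlph}\label{ThmB}
Suppose that $d$ is extremal, or $n\le3$, or $\bc=(c_1,1,1,1)$. If $I\in\I_{\bc,d}(K)$, then $I^k$ has linear quotients for all $k\ge1$.
\end{TheoremAlph}

The case $d=2$ is due to \cite{HHZ,HHDepth}, the case $n\le3$ to Conca and Herzog \cite{CH} and \DJ\`ao and Suresh-Babu \cite{DS}, and the squarefree case to \cite{FM}. What we add are the cases $d=|\bc|-2$ with $\bc\ne\one$, and $\bc=(c_1,1,1,1)$.

The square of Terai's ideal has no linear resolution. The next result shows that, in six variables, this is unavoidable.

\begin{TheoremAlph}\label{ThmC}
Let $n\le6$, and let $I\subset S$ be a monomial ideal which has a linear resolution over one field but not over another. Then $n=6$, and $I^2$ has a linear resolution over no field.
\end{TheoremAlph}

One more variable changes the picture. Let $Y=\{y_1,y_2,y_3\}$, $Z=\{z_1,\dots,z_4\}$ and $V=Y\cup Z$. We call the six triples
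\begin{equation}\label{eq:excl}
y_1z_1z_2,\quad y_1z_3z_4,\quad y_2z_1z_3,\quad y_2z_2z_4,\quad y_3z_1z_4,\quad y_3z_2z_3
\end{equation}
\emph{excluded}. Let $\Pi$ be the simplicial complex whose facets are the other twelve triples with one vertex in $Y$ and two in $Z$. The link of each $y_i$ is a $4$-cycle, the link of each $z_j$ is a $6$-cycle, and $\chi(\Pi)=7-18+12=1$. So $\Pi$ triangulates the real projective plane. In $K[V]$ consider the ideals
$$
A=(\x_T:\ |T|=3,\ T\notin\Pi),\qquad B=(\x_{V\setminus T}:\ |T|=3,\ T\in\Pi),
$$
where $\x_T$ is the product of the variables in $T$. They are generated in degrees $3$ and $4$, respectively.

\begin{TheoremAlph}\label{ThmD}
If $\chr K\ne2$, then $A$ and $B$ have linear powers. If $\chr K=2$, then $\reg A^k\le3k+1$ and $\reg B^k\le4k+1$ for all $k\ge1$, with equality for $k=1$.
\end{TheoremAlph}

These results lead to our main theorem, which answers Questions \ref{Q1} and \ref{Q2}.

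\begin{TheoremAlph}\label{ThmE}
The following statements hold.
\begin{enumerate}
\item[\textup{(a)}] $\I_{\bc,d}(K)=\I^*_{\bc,d}(K)$ if and only if $d$ is extremal, or $n\le3$, or $\bc=(c_1,1,1,1)$.
\item[\textup{(b)}] $\I_{\bc,d}(K)$ is independent of $K$ if and only if $d$ is extremal or $n\le5$.
\item[\textup{(c)}] $\I^*_{\bc,d}(K)$ is independent of $K$ if and only if $d$ is extremal or $n\le6$.
\end{enumerate}
\end{TheoremAlph}

For $\bc=\one$, parts (a) and (b), together with Theorem \ref{ThmB}, recover Theorem \ref{ThmA}. Part (c) adds that linear powers of squarefree ideals are independent of $K$ exactly when $d\in\{0,1,2,n-2,n-1,n\}$ or $(n,d)=(6,3)$. For general $\bc$, conditions (a) and (b) of Theorem \ref{ThmA} are no longer equivalent.

Ficarra and Moradi \cite{FM} conjectured that if a (squarefree) monomial ideal $I$ has linear powers, then $I^k$ has linear quotients for $k\gg0$. This is false.

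\begin{TheoremAlph}\label{ThmF}
The following statements hold.
\begin{enumerate}
\item[\textup{(a)}] If $n\ge8$ and $4\le d\le|\bc|-3$, there is a $\bc$-bounded ideal $I$ generated in degree $d$ such that, for all $k\ge1$,
$$
\reg I^k=\begin{cases}dk+1&\text{if }\chr K=2,\\ dk&\text{otherwise.}\end{cases}
$$
In particular, no power of $I$ has linear quotients.
\item[\textup{(b)}] Some squarefree cubic ideal has linear powers over every field, but does not have linear quotients.
\item[\textup{(c)}] For each $d\ge4$, some squarefree ideal generated in degree $d$ has linear powers over every field, while none of its powers has linear quotients.
\end{enumerate}
\end{TheoremAlph}

The conjecture holds for $d\le2$, so $d=3$ is the only degree in which we leave it undecided.

\section{Regularity, restrictions and linear quotients}

In this section we collect the tools used throughout. We identify a set with its $0/1$ vector and write $\e_i$ for the $i$th unit vector. For $w\in\NN^n$ and $F\subseteq[n]$ we put $w(F)=\sum_{i\in F}w_i$. The void complex has no homology, whereas $\tH_{-1}(\{\emptyset\};K)=K$. For a monomial ideal $I$ and $a,b\in\NN^n$, let
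\begin{align*}
\Gamma^b(I)&=\{\sigma\subseteq\supp b:\ \x^{b-\sigma}\in I\},\\
\Delta_a(I)&=\{F\subseteq[n]:\ \x^a\notin IS[\x_F^{-1}]\}.
\end{align*}

The three statements below are, respectively, \cite[Theorem 1.34]{MS}, Takayama's formula \cite{T} in the form given in \cite{MNPTV}, and a result from \cite{EG}.

\begin{Theorem}\label{Thm:tools}
Let $I\subset S$ be a non-zero proper monomial ideal.
\begin{enumerate}
\item[\textup{(a)}] $\beta_{i,b}(I)=\dim_K\tH_{i-1}(\Gamma^b(I);K)$. This number is zero unless $\x^b$ divides the least common multiple of $\G(I)$.
\item[\textup{(b)}] $\reg I-1$ is the largest value of $|a|+i$ such that $\tH_{i-1}(\lk_{\Delta_a(I)}F;K)\ne0$ for some $F\in\Delta_a(I)$ disjoint from $\supp a$.
\item[\textup{(c)}] If $\reg I\le D$, then $I\cap\m^D$ has a $D$-linear resolution.
\end{enumerate}
\end{Theorem}

The \emph{restriction} $I_{\le b}$ is the ideal generated by the elements of $\G(I)$ that divide $\x^b$. The next lemma is standard. See \cite[Lemma 4.4]{HHZ2} for (a). The condition in (c) defines the weakly polymatroidal ideals of Kokubo and Hibi \cite{KH}.

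\begin{Lemma}\label{Lem:basic}
Let $I$ be a monomial ideal generated in degree $d$.
\begin{enumerate}
\item[\textup{(a)}] $\reg I_{\le b}\le\reg I$. If $I$ has linear quotients, then so does $I_{\le b}$.
\item[\textup{(b)}] Join $u,v\in\G(I)$ when $\deg\lcm(u,v)=d+1$. If $I$ has a linear resolution, then the resulting graph is connected.
\item[\textup{(c)}] Suppose that whenever $u'>_{\rm lex}u$ in $\G(I)$, and $x_p$ is the first variable whose exponents in $u$ and $u'$ differ, we have $x_pu/x_\ell\in\G(I)$ for some $\ell>p$. Then $I$ has linear quotients.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The first claim follows from Theorem \ref{Thm:tools}(a). For the second, let $v$ precede $u$ in a linear quotients order of $I$, with both dividing $\x^b$. Some $w$ preceding $u$ has the property that $w/\gcd(w,u)$ is a variable dividing $v/\gcd(v,u)$. Then $w$ divides $\lcm(u,v)$, and hence $\x^b$.

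(b) The syzygies of $I$ are generated by those between adjacent generators. If the graph were disconnected, $I$ would be a direct sum of two non-zero ideals.

(c) Use the decreasing lexicographic order.
\end{proof}

We will also use, without comment, that multiplying $I$ by a monomial affects neither linear quotients of its powers nor the numbers $\reg I^k-dk$.

\section{Proof of Theorem \ref{ThmB}}

We begin with degree $|\bc|-2$. The labeling and the use of alternating walks come from \cite{FM}. We allow loops and work directly with the generators.

\begin{Proposition}\label{Prop:codeg2}
If $I\in\I_{\bc,|\bc|-2}(K)$, then all powers of $I$ have linear quotients.
\end{Proposition}

\begin{proof}
The generators of $I$ are the monomials $\x^\bc/(x_ix_j)$, where $ij$ runs over the edges of a graph $G$ with loops allowed and without isolated vertices. Generators that are adjacent in the sense of Lemma \ref{Lem:basic}(b) come from edges that meet, so $G$ is connected. Using a rooted spanning tree, relabel the variables so that $V(G)=[m]$ and every $i<m$ has a neighbor larger than $i$.

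Identify the edge $ij$ with $\e_i+\e_j$, and let $E_k$ be the set of sums of $k$ edges. Then $\G(I^k)=\{\x^{k\bc-w}:w\in E_k\}$. Let $w,w'\in E_k$ first differ at $p$, with $w'_p<w_p$. By Lemma \ref{Lem:basic}(c), it is enough to find $\ell>p$ with $w-\e_p+\e_\ell\in E_k$.

Write $w$ as a sum of $k$ red edges and $w'$ as a sum of $k$ blue edges. At every vertex, pair red half-edges with blue half-edges as far as possible. Start from an unpaired red half-edge at $p$ and follow the pairing. This gives an alternating trail, which ends in an unpaired half-edge at some vertex $q$. Since $w_q\ne w'_q$, we have $q\ge p$. In the sum for $w$, replace the red edges of the trail by its blue edges.

If the last edge is blue, then $w_q<w'_q$. Hence $q>p$, and we have obtained $w-\e_p+\e_q\in E_k$.

If the last edge is red, then $w_q>w'_q$, and we have obtained $w-\e_p-\e_q\in E_{k-1}$. It remains to find a neighbor $\ell>p$ of $q$. For $q<m$, take any neighbor larger than $q$. Let $q=m$. As $|w|=|w'|$, some $j$ satisfies $w_j<w'_j$, and necessarily $p<j<m$. Thus $\ell=m-1$ is larger than $p$, and it is adjacent to $m$ by the choice of the labeling.
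\end{proof}

\begin{Proposition}\label{Prop:c111}
If $I\in\I_{(c_1,1,1,1),d}(K)$ and $d\ge3$, then all powers of $I$ have linear quotients.
\end{Proposition}

\begin{proof}
Name the variables $x>y_1>y_2>y_3$. Then $I=(x^{d-|F|}{\bf y}_F:F\in\F)$ for a family $\F$ of subsets of $\{1,2,3\}$. If $\{1,2,3\}\notin\F$, then $I$ is a monomial multiple of a quadratic ideal, and \cite{HHZ,HHDepth} apply. If $\emptyset\notin\F$, then $I$ is a monomial multiple of a $(2,1,1,1)$-bounded cubic ideal, and Proposition \ref{Prop:codeg2} applies. So we may assume that $\emptyset,\{1,2,3\}\in\F$ and, after dividing by $x^{d-3}$, that $d=3$.

By Lemma \ref{Lem:basic}(b), $\F$ contains a pair. Every pair $F\in\F$ contains a singleton of $\F$, since otherwise $x(x^2,{\bf y}_F)$ would be a restriction of $I$. So from every non-empty member of $\F$ we can remove some element and stay in $\F$. After relabeling, $\{1\},\{1,2\}\in\F$.

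Let $\F_k$ be the set of sums of $k$ members of $\F$, so that $\G(I^k)$ consists of the monomials $x^{3k-|w|}{\bf y}^w$ with $w\in\F_k$. We check the condition of Lemma \ref{Lem:basic}(c). Let $w'=\sum F_i'$ give a lexicographically larger generator than $w=\sum F_i$.

\smallskip
\textbf{Case 1.} Let $|w'|<|w|$. Removing a suitable element from a non-empty $F_i$ gives $w-\e_j\in\F_k$, as required.

\smallskip
\textbf{Case 2.} Let $|w'|=|w|$ and $w'_1>w_1$. We need $w+\e_1-\e_j\in\F_k$ for some $j\in\{2,3\}$. If some non-empty $F_i$ avoids $1$, replace it by the one of $\{1\},\{1,2\}$ that has the same size. Otherwise some $F_i$ is empty, because $w_1<k$, and some $F_l$ contains $1$ properly, because $w_1<|w|$. Replace $F_i$ by $\{1\}$, and replace $F_l$ by the one of $\{1\},\{1,2\}$ that has size $|F_l|-1$.

\smallskip
\textbf{Case 3.} Let $w'=w+t(\e_2-\e_3)$ with $t\ge1$. Number the summands so that $1\in F_i$ if and only if $1\in F'_i$. The differences $F'_i-F_i$ are then vectors $(\xi,\eta)\in\{-1,0,1\}^2$ with sum $(t,-t)$. It suffices to find some of them with sum $(1,-1)$, since exchanging those summands gives $w+\e_2-\e_3\in\F_k$.

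This is clear if $(1,-1)$ occurs, or if both $(1,0)$ and $(0,-1)$ occur. Suppose neither happens. These three are the only vectors with $\xi-\eta>0$, and the values of $\xi-\eta$ add up to $2t$. So one of $(1,0)$, $(0,-1)$ occurs at least twice, and the other does not occur. In the first case $(-1,-1)$ must occur, and we take $2(1,0)+(-1,-1)$. In the second case $(1,1)$ must occur, and we take $2(0,-1)+(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
If $d\in\{0,1,|\bc|-1,|\bc|\}$, then $I$ is polymatroidal. Its powers are polymatroidal and have linear quotients \cite[Section 12.6]{HHBook}. For $d=2$, all powers of a quadratic monomial ideal with a linear resolution have linear quotients by \cite{HHZ,HHDepth}; see also \cite[Theorem 1.1]{F}. For equigenerated monomial ideals in at most three variables, a linear resolution implies linear powers \cite{CH} and linear quotients \cite{DS}; apply the latter fact to each $I^k$. Propositions \ref{Prop:codeg2} and \ref{Prop:c111} cover the remaining cases.
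\end{proof}

\section{Proof of Theorem \ref{ThmC}}

The following fact is well known. We include a proof for completeness.

\begin{Lemma}\label{Lem:torsion}
Let $\Gamma$ be a simplicial complex with at most six vertices whose integral homology has torsion. Then $\Gamma$ is a six-vertex triangulation of the projective plane. It contains all $15$ edges, and each vertex link is a pentagon.
\end{Lemma}

\begin{proof}
Alexander duality on the ground set $[6]$ gives $\tH_i(\Gamma;\ZZ)\cong\tH^{3-i}(\Gamma^\vee;\ZZ)$, which is torsion-free for $i\ge2$. So $H_1(\Gamma;\ZZ)$ has $p$-torsion for some prime $p$. Hence there is a set of triangles of $\Gamma$ whose boundaries are independent over $\mathbb{Q}$ and dependent modulo $p$. Let $R$ be the complex generated by a minimal such set, and let it have $v$ vertices, $e$ edges and $f$ triangles.

By minimality, $R$ is connected and each of its edges lies in at least two triangles, so $2e\le3f$. Independence over $\mathbb{Q}$ gives $f\le e-v+1$. Therefore
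$$
2v-2\ \le\ f\ \le\ e-v+1\ \le\ \binom{v-1}{2}.
$$
As $3\le v\le6$, we get $v=6$, $e=15$ and $f=10$, and each edge lies in exactly two triangles. Every vertex link is a $2$-regular graph on five vertices, that is, a pentagon. So $R$ is a closed surface with $\chi(R)=1$.

If $\Gamma\ne R$, then $\Gamma$ contains a triangle $T\notin R$. Suppose that $\partial T$ is, modulo $2$, the boundary of a set $\mathcal{D}$ of triangles of $R$. For a vertex outside $T$, either all or none of the triangles containing it lie in $\mathcal{D}$. These three vertices are pairwise adjacent, and each triangle of $R$ contains one of them. So $\mathcal{D}$ is empty or contains every triangle, and then $\partial\mathcal{D}=0$, a contradiction. Thus $\partial T$ generates $H_1(R;\ZZ)=\ZZ/2$. This gives $H_1(\Gamma;\ZZ)=0$, which is impossible.
\end{proof}

Let $R$ be such a triangulation, and fix a vertex $j$. The five edges outside $\st_R(j)$ are the diagonals of the pentagon $\lk_R(j)$. A triangle avoiding $j$ cannot contain two sides of this pentagon, because no vertex link contains a $3$-cycle. Hence
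\begin{enumerate}
\item[$(*)$] the five triangles of $R$ avoiding $j$ are those spanned by two adjacent diagonals.
\end{enumerate}
If $\{j,p,q\}\notin R$, then $pq$ is a diagonal, and by $(*)$ the three remaining vertices form a triangle of $R$. Since non-faces have at least three elements, it follows that
\begin{enumerate}
\item[$(**)$] any two non-faces of $R$ intersect.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Suppose that $I$ has a $d$-linear resolution over $K$ but not over $K'$. By Theorem \ref{Thm:tools}(b), there are $a$, $F$ and $i$ with $|a|+i\ge d$ such that $\tH_{i-1}(\lk_{\Delta_a(I)}F)$ vanishes over $K$ but not over $K'$. This link has torsion. By Lemma \ref{Lem:torsion}, we have $n=6$, $F=\emptyset$, and $R=\Delta_a(I)$ is a six-vertex projective plane. In particular $i\le3$, so $|a|\ge d-3$.

If $a_j$ is large, then $\Delta_a(I)$ is void or a cone with apex $j$. So we may increase $a$ until it is componentwise maximal subject to $\Delta_a(I)=R$.

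For $G\subseteq[6]$ put $\Delta^G=\Delta_{a+G}(I)$. These are subcomplexes of $R$ which shrink as $G$ grows. A set containing $G$ lies in $\Delta^G$ if and only if it lies in $R$, so $\Delta^G\supseteq\st_R(G)$. Since $I$ has a linear resolution over $K$,
\begin{equation}\label{eq:van}
\tH_{i-1}(\Delta^G;K)=0\qquad\text{for }i\ge3-|G|.
\end{equation}

\textbf{Step 1.} \emph{We have $\Delta^{\{j\}}=\st_R(j)$ for all $j$.} The star is contractible and contains every vertex. By (\ref{eq:van}) we have $\chi(\Delta^{\{j\}})\ge1$. So, outside the star, $\Delta^{\{j\}}$ has at least as many triangles as edges. Let $p$ be the number of those triangles. By the maximality of $a$ we have $p<5$. If $p>0$, then by $(*)$ these triangles contain at least $p+1$ diagonals, which is impossible. So $p=0$, and the claim follows.

\smallskip
\textbf{Step 2.} \emph{If $j\ne l$, then every vertex $v$ of $\Delta^{\{j,l\}}$ satisfies $\{j,l,v\}\in R$.} Let $W$ be the set of all $v$ with $\{j,l,v\}\in R$. The complex $\Delta^{\{j,l\}}$ contains $j$ and is connected by (\ref{eq:van}). If the claim fails, it has an edge $\{v,r\}$ with $v\in W$ and $r\notin W$. By Step 1, both $\{v,r,j\}$ and $\{v,r,l\}$ lie in $R$. If $v\in\{j,l\}$, this gives $r\in W$. Otherwise $\lk_R(v)$ contains the $3$-cycle on $j,l,r$. Both conclusions are false.

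\smallskip
\textbf{Step 3.} \emph{If $|T|=3$ and $T\notin R$, then $\x^a\x_T\in I$.} By Step 2, a vertex $v$ of $\Delta^T$ satisfies $e\cup\{v\}\in R$ for all three pairs $e\subset T$. If $v\in T$, this gives $T\in R$. If $v\notin T$, it gives a $3$-cycle in $\lk_R(v)$. So $\Delta^T$ has no vertices, and by (\ref{eq:van}) it is void. This means that $\x^{a+T}\in I$.

\smallskip
Now let $w=\x^{2a}x_1\cdots x_6$. For each $j$, two disjoint diagonals of $\lk_R(j)$ give non-faces $T,T'$ of size $3$ with $T\cap T'=\{j\}$. By Step 3, $x_jw\in I^2$.

On the other hand, for every monomial $u\in I$ the set $\{j:\deg_{x_j}u>a_j\}$ is a non-face of $\Delta_a(I)=R$. By $(**)$, any product of two monomials of $I$ has degree at least $2a_j+2$ in some $x_j$. Thus $w\notin I^2$.

So, over any field, $w$ is a non-zero socle element of $S/I^2$. Its degree is $2|a|+6\ge2d$, and therefore $\reg I^2\ge2d+1$.
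\end{proof}

\section{Proofs of Theorems \ref{ThmD} and \ref{ThmE}}

We treat $A$ and $B$ separately. Let $\Sigma$ be obtained from $\Pi$ by adding the three edges $y_iy_j$. No vertex link of $\Pi$ contains a $3$-cycle, so every $4$-subset of $V$ contains a triple outside $\Pi$. Hence $A$ is the Stanley--Reisner ideal of $\Sigma$. Its $k$th symbolic power $A^{(k)}$ consists of the monomials $\x^w$ with $w(V\setminus H)\ge k$ for all facets $H$ of $\Sigma$.

\begin{Lemma}\label{Lem:idp}
Let $\x^w\in A^{(k)}$ have degree $3k$ and all exponents at most $k$. Then $\x^w\in A^k$.
\end{Lemma}

\begin{proof}
Since all exponents are at most $k$, we can write $w=T_1+\dots+T_k$ with $3$-subsets $T_i$ of $V$. Choose such a sum with as few triangles of $\Pi$ as possible, and suppose that $T_1\in\Pi$. As $w(T_1)\le2k$, some $T_j$ meets $T_1$ in at most one vertex. We reach a contradiction by writing $T_1+T_j$ as a sum of two triples outside $\Pi$.

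If $T_1\cap T_j=\emptyset$, their union splits into two triples in ten ways. It contains at most eight triangles of $\Pi$, because the seventh vertex lies in at least four. So some splitting uses no triangle.

Let $T_1=vpq$ and $T_j=vrs$, and consider the splittings $vpr+vqs$ and $vps+vqr$. If both use a triangle of $\Pi$, then $\lk_\Pi(v)$ contains $pq$, one of $pr,qs$, and one of $ps,qr$. It then has a $3$-cycle or a vertex of degree $3$. This is impossible, since it is a cycle of length $4$ or $6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD} for $A$]
Fix $a\in\NN^V$, and call a facet $H$ of $\Sigma$ \emph{heavy} if $a(V\setminus H)\le k-1$. The complex $\Delta=\Delta_a(A^{(k)})$ is generated by the heavy facets, as observed by Minh and Trung \cite{MT}. Let $F\in\Delta$ be disjoint from $\supp a$, put $L=\lk_\Delta F$, and suppose that
$$
\tH_{i-1}(L;K)\ne0\qquad\text{and}\qquad|a|+i\ge3k.
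$$
Since $\dim\Sigma=2$, we have $i\le3$.

If $i\le2$, then $|a|>(i+1)(k-1)$. So any $i+1$ heavy facets share a vertex of $\supp a$, and this vertex lies outside $F$. Hence any $i+1$ facets of $L$ have a common vertex. The nerve theorem gives $\tH_{i-1}(L;K)=0$, a contradiction.

So $i=3$, and $\Delta$ carries a non-zero $2$-cycle of $\Pi$. Then $\chr K=2$ and all twelve triangles are heavy. The disjoint triangles $y_1z_1z_3$ and $y_3z_2z_4$ give $3k-3\le|a|\le2k-2$. Thus $k=1$ and $a=0$.

By Theorem \ref{Thm:tools}(b), we conclude that $\reg A=4$ if $\chr K=2$, and that $\reg A^{(k)}\le3k$ if $\chr K\ne2$ or $k\ge2$. In the latter cases $A^{(k)}\cap\m^{3k}$ has a linear resolution, by Theorem \ref{Thm:tools}(c). Lemma \ref{Lem:idp} shows that $A^k=(A^{(k)}\cap\m^{3k})_{\le k\one}$. So $\reg A^k=3k$ by Lemma \ref{Lem:basic}(a).
\end{proof}

For $B$ we use the following theorem of Edmonds \cite{E}; see also \cite[Section 12.1]{HHBook}. Given matroids on a set $Z$ with rank functions $\rho_1,\dots,\rho_k$, a vector $w\in\NN^Z$ is a sum of independent sets, one from each matroid, if and only if $w(W)\le\sum_j\rho_j(W)$ for all $W\subseteq Z$.

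\begin{Lemma}\label{Lem:ineq}
A vector $w\in\NN^V$ satisfies $w\le T_1+\dots+T_k$ for some triangles $T_j\in\Pi$ if and only if
$$
w(Y)\le k,\qquad w(Z)\le2k,\qquad w_z\le k\ \ (z\in Z),\qquad w(E)\le2k\ \ (E\text{ excluded}).
$$
\end{Lemma}

\begin{proof}
The conditions are clearly necessary. For the converse, note that the edges of $\lk_\Pi(y_i)$ are the bases of a matroid $M_i$ of rank $2$ on $Z$. Take $w_{y_i}$ copies of $M_i$ for each $i$, and $k-w(Y)$ copies of the uniform matroid of rank $2$. The sum of their rank functions equals $k$ on singletons and $2k$ on sets with at least three elements. On a pair $W$ it equals $2k-w_{y_i}$, where $i$ is the unique index such that $W\cup\{y_i\}$ is excluded. By Edmonds' theorem, $w|_Z$ is a sum of independent sets of these matroids. Each of these sets extends to a triangle of $\Pi$, and the triangle can be chosen to contain $y_i$ when the matroid is $M_i$.
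\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD} for $B$]
By Theorem \ref{Thm:tools}(a), we only need to consider the non-void complexes $\Gamma=\Gamma^b(B^k)$ with $b\le k\one$. Put $h=k\one-b$. Then $\sigma\in\Gamma$ if and only if $h+\sigma$ is bounded above by a sum of $k$ triangles of $\Pi$. Define the non-negative integers
$$
t=k-h(Y),\qquad s=2k-h(Z),\qquad m=s+t,\qquad r_E=2k-h(E),
$$
where $E$ is excluded. Let $Z'=\{z\in Z:h_z<k\}$ and
$$
\Omega=\{\sigma\subseteq Y\cup Z':\ |\sigma\cap Y|\le t,\ |\sigma\cap Z|\le s\}.
$$
By Lemma \ref{Lem:ineq}, $\Gamma$ consists of the $\sigma\in\Omega$ with $|\sigma\cap E|\le r_E$ for all excluded $E$. Since $|b|=4k+m$, the upper bounds in the theorem will follow from this claim:
\begin{equation}\label{eq:claim}
\tH_{i-1}(\Gamma;K)\ne0\ \Longrightarrow\ i=m,\ \text{ or }\ (i,m)=(2,3)\text{ and }\chr K=2.
\end{equation}
Call an excluded triple $E$ \emph{active} if $|\sigma\cap E|>r_E$ for some $\sigma\in\Omega$. With $\alpha=\min\{t,1\}$, every active $E$ satisfies
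\begin{equation}\label{eq:active}
r_E\ \le\ \alpha-1+\min\{s,|E\cap Z'|\}.
\end{equation}

\textbf{Case 1.} \emph{At most one triple is active.} Choose $y\in Y$ lying in no active triple. If $s\ge1$, then at most one vertex of $Z$ lies outside $Z'$, so we can also choose $z\in Z'$ lying in no active triple.

The star of $y$ in $\Gamma$ is a cone or is void. The faces outside it are those with $y\notin\sigma$ and $|\sigma\cap Y|=t$. So the augmented chain complex of $\Gamma$ modulo this star is the direct sum of the augmented chain complexes of
$$
\Gamma_\tau=\{\eta\subseteq Z':\ \tau\cup\eta\in\Gamma\},\qquad\tau\subseteq Y\setminus\{y\},\quad|\tau|=t,
$$
each shifted by $t$. If $s\ge1$, a non-void $\Gamma_\tau$ consists of the faces of size at most $s$ of a cone with apex $z$. If $s=0$, it is $\{\emptyset\}$. In both cases it has homology only in degree $s-1$. So $\Gamma$ has homology only in degree $m-1$.

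\smallskip
\textbf{Case 2.} \emph{At least two triples are active.} Let $E\ne E'$ be any two of them. By (\ref{eq:excl}), they share exactly one vertex.

Suppose first that they share $y_i$. Then (\ref{eq:active}) gives
$$
s+2t\ \le\ s+2(k-h_{y_i})\ =\ r_E+r_{E'}\ \le\ 2\alpha-2+2\min\{s,2\}.
$$
As $\alpha\le t$, this forces $s=2$ and equality throughout, including in (\ref{eq:active}). Hence $t\le1$, $Z'=Z$ and $r_E=r_{E'}=m-1$.

Suppose next that they share $z\in Z$, with $y_i\in E$ and $y_j\in E'$. Let $z'$ be the vertex of $Z$ that lies in neither triple. Put $\delta=1$ if $z\in Z'$, and $\delta=0$ otherwise. Then
$$
r_E+r_{E'}=(k-h_{y_i}-h_{y_j})+s+(k-h_z)+h_{z'}\ \ge\ t+s+\delta+h_{z'},
$$
while (\ref{eq:active}) gives
$$
r_E+r_{E'}\ \le\ 2\alpha-2+2\min\{s,1+\delta\}\ \le\ 2\alpha-1+s+\delta.
$$
This forces $t=1$, $h_{z'}=0$ and equality throughout. Hence $s=1+\delta$ and $r_E=r_{E'}=m-1$. If $\delta=1$, then equality in (\ref{eq:active}) and $h_{z'}=0$ give $Z'=Z$. If $\delta=0$, then $h(Z)=2k-1$ gives $Z'=Z\setminus\{z\}$.

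Thus $r_E=m-1$ for every active $E$, and one of the following holds.
\begin{enumerate}
\item[(1)] $(t,s)=(0,2)$ and $Z'=Z$. The active triples are the two that contain some $y_i$, and $\Gamma$ is the $4$-cycle $\lk_\Pi(y_i)$.
\item[(2)] $(t,s)=(1,1)$ and $Z'=Z\setminus\{z\}$. All active triples contain $z$, and $\Gamma$ is a graph which contains the $6$-cycle $\lk_\Pi(z)$ and has the same vertices.
\item[(3)] $(t,s)=(1,2)$ and $Z'=Z$. Then $\Gamma$ is obtained from $\Pi$ by adding some of the excluded triangles.
\end{enumerate}
In (1) and (2), $m=2$ and $\Gamma$ is a connected graph. In (3), $m=3$, $\Gamma$ is connected of dimension $2$, and $H_1(\Gamma;K)$ is a quotient of $H_1(\Pi;K)$, which vanishes unless $\chr K=2$. This proves (\ref{eq:claim}).

Finally, $\Gamma^{\one}(B)=\Pi$. So if $\chr K=2$, then $\beta_{2,\one}(B)\ne0$ and $\reg B=5$.
\end{proof}

One more family of examples is needed. In the next lemma, the first case is Sturmfels' ideal \cite{St} and the third is Conca's \cite{C}, up to the names of the variables.

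\begin{Lemma}\label{Lem:SC}
For each of the vectors $(1,1,1,1,1,1)$, $(2,1,1,1,1)$ and $(2,2,1,1)$, there is a cubic ideal $J$ bounded by it which has linear quotients, and such that $J^2$ has no linear resolution.
\end{Lemma}

\begin{proof}
Let $\mu=q_1q_2=q_3q_4$ be, respectively,
$$
x_1x_2\cdot x_3x_4=x_1x_3\cdot x_2x_4,\qquad x_1^2\cdot x_2x_3=x_1x_2\cdot x_1x_3,\qquad x_1^2\cdot x_2^2=x_1x_2\cdot x_1x_2.
$$
With two further variables $y,z$, put
$$
J=(\mu/x_i:\ x_i\text{ divides }\mu)+y(q_1,q_2)+z(q_3,q_4).
$$
List the generators $\mu/x_i$ first. They have linear quotients in any order. The colon ideal at a later generator $yq$ or $zq$ contains each variable dividing $\mu/q$. It is generated by these variables, because the $x$-part of any earlier generator divides $\mu$ but not $q$. So $J$ has linear quotients. On the other hand, the restriction of $J^2$ to the divisors of $\mu y^2z^2$ is $\mu\cdot(y^2,z^2)$, which has regularity $7$.
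\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmE}]
The ``if'' part of (a) is Theorem \ref{ThmB}. The same theorem shows that, for extremal $d$, both classes consist of the $\bc$-bounded ideals generated in degree $d$ that have linear quotients. So they do not depend on $K$. For $n\le5$, the class $\I_{\bc,d}(K)$ is independent of $K$ by Theorem \ref{ThmC}. Let $n\le6$, and let $I$ have linear powers over $K$. If some $I^k$ had no linear resolution over another field, then by Theorem \ref{ThmC} the ideal $I^{2k}$ would have none over $K$. This proves the ``if'' parts.

For the converses, let $3\le d\le|\bc|-3$. Suppose that $J$ is generated in degree $d'$ and is bounded by a vector $\bc'\le\bc$, padded with zeros if necessary. If $0\le d-d'\le|\bc|-|\bc'|$, then multiplying $J$ by a divisor of $\x^{\bc-\bc'}$ of degree $d-d'$ gives a $\bc$-bounded ideal generated in degree $d$. We apply this as follows.

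(a) Let $n\ge4$ and $\bc\ne(c_1,1,1,1)$. Since $|\bc|\ge6$, the vector $\bc$ dominates one of the three vectors in Lemma \ref{Lem:SC}. Take the corresponding ideal $J$.

(b) For $n\ge6$, take Terai's ideal.

(c) For $n\ge7$, take $A$ if $d=3$ and $B$ if $d\ge4$, and use Theorem \ref{ThmD}.
\end{proof}

Taking $\bc=(d,\dots,d)$ removes the bounds on the exponents.

\begin{Corollary}
Let $d\ge3$, and consider all monomial ideals of $S$ generated in degree $d$. A linear resolution implies linear powers if and only if $n\le3$. Having a linear resolution is independent of $K$ if and only if $n\le5$. Having linear powers is independent of $K$ if and only if $n\le6$.
\end{Corollary}

\section{Proof of Theorem \ref{ThmF}}

We first show how to pass a defect of $I$ on to all powers of a related ideal. The construction is a variant of the splitting of $(zI+(w))^k$ in \cite{BMSW}. There $w$ is a monomial in new variables. We take it inside $I$, and this is what preserves linear powers. For $I$ generated in degree $d$, put $e_k(I)=\reg I^k-dk$ and $e_0(I)=0$.

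\begin{Lemma}\label{Lem:tilde}
Let $I\subset S$ be a monomial ideal generated in degree $d$. Let $u\in\G(I)$, let $x$ be a variable of $S$, and let $y$ be a new variable. Put $v=xu$ and $\widetilde I=(v)+yI\subset S[y]$. Then, for all $k\ge1$,
$$
e_1(I)\ \le\ e_k(\widetilde I)\ \le\ \max_{j\le k}e_j(I).
$$
If $x$ divides no generator of $I$ and some power of $\widetilde I$ has linear quotients, then $I$ has linear quotients.
\end{Lemma}

\begin{proof}
We have $\widetilde I^k=v\widetilde I^{k-1}+y^kI^k$. Since $v\widetilde I^{k-1}\subseteq vI^{k-1}S[y]\subseteq I^kS[y]$, the two summands intersect in $y^kvI^{k-1}$. The exact sequence
\begin{equation}\label{eq:MV}
0\to y^kvI^{k-1}\to v\widetilde I^{k-1}\oplus y^kI^k\to\widetilde I^k\to0
\end{equation}
gives $e_k(\widetilde I)\le\max\{e_{k-1}(\widetilde I),e_k(I),e_{k-1}(I)\}$. The upper bound follows by induction.

For $k=1$, the first term of (\ref{eq:MV}) is free. So $\Tor_i(yI,K)$ embeds in $\Tor_i(\widetilde I,K)$ for $i\ge1$, and $e_1(\widetilde I)\ge e_1(I)$. The generators of $\widetilde I^k$ of degree at most $1$ in $y$ generate $v^{k-1}\widetilde I$. By Lemma \ref{Lem:basic}(a), $e_k(\widetilde I)\ge e_1(\widetilde I)$.

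If $x$ divides no generator of $I$, then restricting further to degree at most $k-1$ in $x$ leaves $v^{k-1}yI$. Apply Lemma \ref{Lem:basic}(a) once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmF}\textup{(a)}]
Apply Lemma \ref{Lem:tilde} to $A$ and to $B$, choosing $x$ not dividing $u$. We obtain squarefree ideals $\widetilde A$ and $\widetilde B$ in eight variables, generated in degrees $4$ and $5$. By Theorem \ref{ThmD}, both have $e_k=1$ for all $k\ge1$ if $\chr K=2$, and $e_k=0$ otherwise. For $d=4$, take $\widetilde A$. For $d\ge5$, multiply $\widetilde B$ by a divisor of $\x^\bc/(x_1\cdots x_8)$ of degree $d-5$.
\end{proof}

In parts (b) and (c) the obstruction to linear quotients must be invisible to homology, so we use the fundamental group. For a graph $G$ on $[n]$ with edge ideal $I(G)$, let $C(G)$ be the ideal generated by the squarefree cubic monomials in $I(G)$.

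\begin{Lemma}\label{Lem:Hall}
For every graph $G$ and every $k\ge1$, we have $C(G)^k=(I(G)^k\cap\m^{3k})_{\le k\one}$.
\end{Lemma}

\begin{proof}
The inclusion $\subseteq$ is clear. Conversely, let $\x^w\in I(G)^k$ with $|w|=3k$ and $w\le k\one$. Write $w=f_1+\dots+f_k+\rho$, with edges $f_l$ and with $\rho\in\NN^n$, $|\rho|=k$. It suffices to match the $k$ units of $\rho$ with the edges $f_l$ so that no vertex is matched with an edge containing it. For a pair $p$ of vertices, put
$$
\theta(p)=\rho(p)+|\{l:f_l=p\}|=w(p)-|\{l:f_l\cap p\ne\emptyset\}|.
$$
Hall's condition for units on a single vertex $i$ reads $w_i\le k$. For units on a pair $p$ it reads $\theta(p)\le k$. For units on three or more vertices it always holds. So we need a decomposition of $w$ with $\theta(p)\le k$ for all $p$.

Any two distinct pairs satisfy $\theta(p)+\theta(q)\le2k$. Indeed, the sum is at most $|\rho|+k$ if they are disjoint, and at most $|\rho|+w_i$ if they share the vertex $i$.

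Suppose that $\theta(p)>k$. Since $\rho(p)\le k$, the pair $p$ is one of the edges $f_l$. Since $w\le k\one$, the vector $\rho$ is positive at both vertices of $p$. Since $w(p)\le2k$, some $f_l$ is disjoint from $p$. Replace this $f_l$ by $p$, and $\rho$ by $\rho-p+f_l$. This lowers $\theta(p)$ by one. Repeat until $\theta(p)=k$. Then $\theta(q)\le k$ for every other pair $q$.
\end{proof}

\begin{Proposition}\label{Prop:flag}
Let $N$ be a $2$-dimensional flag complex, and let $G$ be the graph of its non-edges. If $H_2(N;K)=0$, then $C(G)$ has linear powers over $K$.
\end{Proposition}

\begin{proof}
Here $N$ is the independence complex of $G$. Herzog and Hibi \cite[Theorem 1]{HHBound} proved that $\reg I(G)^k\le2k+\dim N$ for all $k\ge1$. So $\reg I(G)^k\le3k$ for $k\ge2$. No subcomplex of $N$ carries a non-zero $2$-cycle, so Hochster's formula gives $\reg I(G)\le3$ as well. Now apply Theorem \ref{Thm:tools}(c), Lemma \ref{Lem:Hall} and Lemma \ref{Lem:basic}(a).
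\end{proof}

Let $F_q$ denote the free group of rank $q$. We use the following theorem of Gerstenhaber and Rothaus \cite{GR}. Let $H$ be a finite group, and let $g_1,\dots,g_q\in H*F_q$ have a non-singular matrix of exponent sums in the generators of $F_q$. Then $H$ embeds in the quotient of $H*F_q$ by the normal closure of $g_1,\dots,g_q$.

This theorem is a familiar tool for studying subcomplexes of contractible $2$-complexes; cf.\ \cite{Ho}. The translation of linear quotients into collapses, used below, is also known; cf.\ \cite{BF}.

\begin{proof}[Proof of Theorem \ref{ThmF}\textup{(b)} and \textup{(c)}]
Consider the presentation
$$
\pi=\langle\, s,t\ \mid\ s^3(st)^{-2},\ t^5(st)^{-2}\,\rangle.
$$
The exponent sums of the relators are $(1,-2)$ and $(-2,3)$, with determinant $-1$. So the presentation complex is acyclic over $\ZZ$. Moreover, $\pi$ maps onto the alternating group $\mathfrak{A}_5=\langle s,t\mid s^3,t^5,(st)^2\rangle$.

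Let $N$ be the barycentric subdivision of a triangulation of the presentation complex, with vertex set $[n]$. It is flag and $2$-dimensional. Let $G$ be the graph of its non-edges, let $q=|E(G)|$, and put $C=C(G)$. By Proposition \ref{Prop:flag}, $C$ has linear powers over every field.

The Stanley--Reisner complex $\Theta$ of $C$ is the union of $N$ and the $q$ edges of $G$. Hence
$$
\chi(\Theta)=1-q\qquad\text{and}\qquad\pi_1(\Theta)=\pi*F_q.
$$
Suppose that $C$ has a linear quotients order $\x_{T_1},\dots,\x_{T_r}$. Let $\Theta_j$ be the Stanley--Reisner complex of $(\x_{T_1},\dots,\x_{T_j})$. Thus $\Theta_0$ is the full simplex and $\Theta_r=\Theta$. If the $j$th colon ideal is generated by the variables indexed by $W_j$, then
$$
\Theta_{j-1}\setminus\Theta_j=\{F:\ T_j\subseteq F\subseteq[n]\setminus W_j\}.
$$
If $T_j\ne[n]\setminus W_j$, then $\Theta_{j-1}$ collapses onto $\Theta_j$. Otherwise $\Theta_{j-1}$ is obtained from $\Theta_j$ by attaching one $2$-cell. Comparing Euler characteristics, we see that the second alternative occurs exactly $q$ times.

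Since $\Theta_0$ is simply connected, $\pi*F_q$ is the normal closure of $q$ elements. Their images $g_1,\dots,g_q$ normally generate $\mathfrak{A}_5*F_q$. In particular they generate its quotient $\ZZ^q$, so their matrix of exponent sums is non-singular. The theorem of Gerstenhaber and Rothaus then embeds $\mathfrak{A}_5$ in the trivial group, a contradiction. This proves (b).

For (c), adjoin a new variable $x$ to the ring, and apply Lemma \ref{Lem:tilde} to $C$ and $x$. The ideal $\widetilde C$ is squarefree and generated in degree $4$. It has linear powers over every field, and none of its powers has linear quotients. For $d>4$, multiply $\widetilde C$ by $d-4$ further variables.
\end{proof}

\end{document}
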